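\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}(\rho)}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\cost}{\operatorname{cost}}

\title[Optimal drift for an arbitrary equilibrium]{The optimal Fokker-Planck drift for the convergence to an arbitrary equilibrium}
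\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how much non-symmetric drift a Fokker-Planck equation on $\R^d$ needs in order to converge to a given equilibrium at a given rate. Let $d\ge3$, and let the equilibrium be any smooth positive density with finite first moment. No convexity and no Poincar\'e inequality are assumed. We show that every $L^2$--decay estimate $ce^{-\lambda t}$ with $\lambda>0$, $c>1$ is achieved by a smooth, time-independent drift. The least mean speed of such a drift stays bounded as $c\searrow1$, and we give an exact variational formula for its limit. This limit lies between $\lambda G-2\sqrt{d\lambda}$ and $\lambda G$, where $G$ is the mean distance of two independent samples of the equilibrium. Time-dependent drifts do not lower it.

In the plane all decay estimates are still achievable, under a mild tail condition, but the least mean speed diverges as $c\searrow1$ for every rate above the symmetric spectral gap. For these equilibria, our results answer two questions of Hwang, Hwang-Ma and Sheu.
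\end{abstract}

\maketitle

\noindent{\tiny KEYWORDS: Fokker-Planck equation, fastest decay, non-reversible diffusion, homogenization, jump process}\\
{\tiny MSC 2020: 35Q84, 35B40, 35B27, 60J60}

\section{Introduction}\label{sec1}

We consider a symmetric Fokker-Planck (FP) equation on $\R^d$, $d\ge2$, with steady state $\rho=e^{-V}$. A drift that preserves $\rho$ may speed up the convergence of its solutions, and one would like to know the best such drift. For Gaussian $\rho$ and linear drifts this problem was studied in \cite{HHS93, LNP, GM, AS}. Within that class there is a largest decay rate, and Arnold and Signorello \cite{AS} reached it with a multiplicative constant arbitrarily close to $1$. Here we treat general equilibria and general drifts.

The question originates in sampling, where the densities of interest are not Gaussian. To draw from $\mu:=\rho\,dx$ one may run the process
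\[
 dX_t=\big(-\nabla V(X_t)+b(X_t)\big)\,dt+\sqrt2\,dW_t,\qquad \dv(\rho b)=0 .
\]
For $b=0$ the convergence is very slow if $V$ has several deep wells, and it is not exponential if $\rho$ has polynomial tails. Admitting also a diffusion matrix $D(x)$, we are led to the FP-equation
\begin{equation}\label{FP}
 \partial_tf=\dv\big(D(\nabla f+f\nabla V)-bf\big)
\end{equation}
and to decay estimates for its normalized solutions of the form
\begin{equation}\label{decay}
 \|f_t-\rho\|_{L^2(\rho^{-1})}\le c\,e^{-\lambda t}\,\|f_0-\rho\|_{L^2(\rho^{-1})},\qquad t\ge0 .
\end{equation}

Hwang, Hwang-Ma and Sheu \cite[\S4]{HHS05} considered drifts $b\in L^1(\mu)$. They asked whether the spectral gap can be made arbitrarily large, and whether the perturbed equation can have a gap when the symmetric one has none. We answer both questions affirmatively. Beyond that, we determine the least value of $\int|b|\,d\mu$ that is needed for \eqref{decay} in dimension $d\ge3$: exactly in the limit $c\searrow1$, and up to a universal factor for each fixed $c$ as $\lambda\to\infty$. To leading order the equilibrium enters through one number,
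\[
 G:=\iint|x-y|\,d\mu(x)\,d\mu(y).
\]

\textbf{Notation:} Throughout, $\rho$ is a smooth positive probability density, and $D$ is a fixed smooth field of symmetric positive definite matrices with $\tr D(x)\le d$. We set $A:=\rho D$. The space $\HH:=L^2(\mu)$ has norm $\|\cdot\|$ and inner product $\langle\cdot,\cdot\rangle$. Its subspace of mean-zero functions is $\HH_0$, and $\|\cdot\|_0$ is the operator norm on $\HH_0$. The spaces $L^2$, $H^1$, $H^{-1}$ refer to Lebesgue measure, and $B_R:=B(0,R)$. We write
\[
 \E(u,\phi):=\int A\nabla u\cdot\nabla\phi\,dx,\qquad
 \Var u:=\frac12\iint|u(x)-u(y)|^2\,d\mu(x)\,d\mu(y),
\]
and $\E(u):=\E(u,u)$, and likewise for other forms. For vector-valued $u$ these quantities are summed over the components.\medskip

The main idea is that, for $d\ge3$, a steady drift can imitate jumps. A point sink collects particles, a very thin tube carries them to another place, and a point source releases them. Since curves have zero capacity, the diffusion does not notice the tube. The $L^1$--cost is the flux times the length of the tube. This turns the non-convex search for a drift into a convex problem for jump rates.

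Several ingredients have precedents. Thin, highly conducting fibres are known to produce nonlocal limits of \emph{symmetric} diffusions in three dimensions \cite{CS}, in contrast to the plane \cite{BC}. Here the diffusion is fixed, the jumps are created by a divergence-free drift, and their cost has to be matched exactly. Our variational formula is a continuum relative of the duality between fastest mixing on a graph and maximum variance unfolding \cite{SBXD}.

In \S\ref{sec2} we state the optimization problem, review what is known, and prove the lower bounds. \S\ref{sec3} contains the main result and its proof. Examples and the planar case follow in \S\ref{sec4}, and \S\ref{sec5} concludes.

\section{Formulation of the optimization problem and existing results}\label{sec2}

The set of admissible drifts is
\[
 \I:=\Big\{b\in C^\infty(\R^d;\R^d):\ \dv(\rho b)=0,\ \ |b|_1:=\int|b|\,d\mu<\infty\Big\}.
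\]
We call $|b|_1$ the \emph{mean speed} of $b$. For $u=f/\rho$, equation \eqref{FP} reads
\begin{equation}\label{ueq}
 \partial_tu=Lu-b\cdot\nabla u,\qquad Lu:=\rho^{-1}\dv(A\nabla u).
\end{equation}
Let $S_b^R(t)$ be the propagator of \eqref{ueq} on $B_R$ with zero boundary values. The following standard facts are proved in the Appendix. We include time-dependent drifts for later use.

\begin{lemma}\label{lem:wp}
Let $b=b_t(x)$ be smooth, with $b_t\in\I$ and $\sup_t|b_t|_1<\infty$.
\begin{enumerate}[(a)]
\item As $R\to\infty$, $S_b^R(t)$ converges strongly on $\HH$ to a contraction $S_b(t)$ that preserves constants and means. The function $u=S_b(\cdot)g$ is a weak solution of \eqref{ueq}, and $2\int_0^\infty\E(u)\,dt\le\|g\|^2$.
\item The diffusion $X$ with generator $L+b\cdot\nabla$ and initial law $\mu$ does not explode, and $\EE[g(X_0)\phi(X_t)]=\langle S_b(t)g,\phi\rangle$. The reversed process $(X_{t-s})_{0\le s\le t}$ has the generator $L-b_{t-s}\cdot\nabla$.
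\end{enumerate}
\end{lemma}

Estimate \eqref{decay} means $\|S_b(t)\|_0\le ce^{-\lambda t}$. For $\lambda>0$ and $c>1$ we therefore define
\[
 \B(\lambda,c):=\inf\big\{|b|_1:\ b\in\I,\ \ \|S_b(t)\|_0\le ce^{-\lambda t}\ \ \forall t\ge0\big\},
\]
with $\inf\emptyset=\infty$. For time-independent $b$, the operators $S_b(t)$ form a contraction semigroup. So it suffices to control a single time:
\begin{equation}\label{onetime}
 \|S_b(\tau)\|_0\le\frac1c\ \text{ for }\ \tau=\frac{\ln c}\lambda
 \quad\Longrightarrow\quad
 \|S_b(t)\|_0\le c^{-\lfloor t/\tau\rfloor}\le ce^{-\lambda t}\quad\forall t\ge0 .
\end{equation}
We address four questions.
\begin{enumerate}[(Q1)]
\item For which equilibria and which pairs $(\lambda,c)$ is $\B(\lambda,c)$ finite?
\item What is the limit of $\B(\lambda,c)$ as $c\searrow1$?
\item How does $\B(\lambda,c)$ depend on $\lambda$, $c$, $\rho$ and the dimension?
\item Are time-dependent drifts cheaper?
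\end{enumerate}

\begin{remark}
The bound $\tr D\le d$ is the normalization of \cite{GM, AS}, and $L^1(\mu)$ is the class of drifts in \cite{HHS05}. The mean speed is the total mass of the stationary probability current. For a centered Gaussian with covariance $K$ and a linear drift $b=Mx$, it lies between $\sqrt{2/\pi}$ and $1$ times the Frobenius norm of $MK^{1/2}$. It is thus a nonlinear counterpart of the Frobenius norm used in \cite{AS}.
\end{remark}

For linear drifts the following is known.

\begin{theorem}[{\cite[Theorem 2.1]{GM}, \cite[Theorem 3.1]{AS}}]\label{thm:AS}
Let $\rho$ be the centered Gaussian with covariance $K$. Among the equations $\partial_tf=\dv(D\nabla f+Cxf)$ with steady state $\rho$ and constant $D\ge0$, $\tr D\le d$, the largest decay rate is $\lambda_{opt}=\lambda_{max}(K^{-1})$. For each $c>1$ one of them satisfies \eqref{decay} with $\lambda=\lambda_{opt}$, and the Frobenius norm of its matrix $C$ is at most
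\[
 \lambda_{opt}\Big[d+\sqrt{\kappa(K)}\,\frac{2\pi c^2}{\sqrt3\,(c^2-1)}\sqrt d\,(d-1)\Big],
\]
where $\kappa(K)$ is the condition number of $K$.
\end{theorem}

On compact manifolds, the effect of a fixed drift with growing amplitude is described in \cite{CKRZ, FHPS}. Arbitrarily large spectral gaps were obtained on flat tori \cite{PH}, on the two-sphere \cite{FY}, and for a planar Gaussian \cite{DFY}. For general potentials on the torus, \cite{CFIN} achieves fast convergence with random time-dependent drifts and lists the case of $\R^d$ as open. The paper \cite{GHT} uses alternating shear flows on the torus, together with an additional nonlocal term. General bounds for non-reversible relaxation times are given in \cite{EL}. We are not aware of an earlier answer to (Q1) for general equilibria on $\R^d$, or of an earlier sharp value for the size of a nonlinear drift.

The answer to (Q2) involves the following quantity. Let $\F$ be the set of all maps $F\in C_c^\infty(\R^d;\R^N)$, with $N$ arbitrary, such that
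\begin{equation}\label{holder}
 |F(x)-F(y)|^2\le2|x-y|\qquad\forall x,y\in\R^d .
\end{equation}
We set
\begin{equation}\label{Gamma}
 \Gamma(\lambda):=\sup_{F\in\F}\big(\lambda\Var F-\E(F)\big).
\end{equation}
Let $\lambda_0:=\inf\{\E(\phi)/\Var\phi:\ 0\ne\phi\in C_c^\infty\}\ge0$ be the spectral gap of the symmetric equation. Clearly $\Gamma$ is convex and non-negative, and it vanishes exactly for $\lambda\le\lambda_0$.

\subsection{Time-dependent coefficients and lower bounds}\label{sec2.1}
We define $\B_{td}(\lambda,c)$ like $\B(\lambda,c)$, but using the drifts of Lemma \ref{lem:wp} and the cost $\sup_t|b_t|_1$. Then $\B_{td}\le\B$.

\begin{proposition}\label{prop:lower}
Let $d\ge2$ and $\lambda>0$. Then:
\begin{enumerate}[(a)]
\item $\displaystyle\B_{td}(\lambda,c)\ge\frac{\lambda G}{2\ln(2c)}-\sqrt{\frac{2d\lambda}{\ln(2c)}}$ for all $c>1$. In particular, $\B_{td}=\infty$ if $G=\infty$.
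\item $\displaystyle\lim_{c\searrow1}\B_{td}(\lambda,c)\ge\Gamma(\lambda)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $b$ satisfy \eqref{decay} and $\sup_t|b_t|_1\le m$. By Lemma \ref{lem:wp}(b), for all $\phi\in\HH$,
\begin{equation}\label{corr}
 \tfrac12\,\EE|\phi(X_t)-\phi(X_0)|^2\ge(1-ce^{-\lambda t})\Var\phi .
\end{equation}
We bound the left side by the forward-backward decomposition of Lyons and Zheng \cite{LZ}. Let $M$ and $\widehat M$ be the martingale parts of $X$ and of its reversal on $[0,t]$. Their brackets are the time integrals of $2D$ along the respective paths. When the two It\^o decompositions are subtracted, the drift of $L$ cancels:
\[
 X_t-X_0=N+I,\qquad N:=\tfrac12(M_t-\widehat M_t),\qquad I:=\int_0^tb_s(X_s)\,ds .
\]
We have $\EE|I|\le mt$, $\EE|N|^2\le2dt$ and $\EE|M_t|^4+\EE|\widehat M_t|^4\le Ct^2$. In particular,
\begin{equation}\label{displ}
 \EE|X_t-X_0|\le mt+\sqrt{2dt}.
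\end{equation}

(a) By Crofton's formula, $|x-y|=\int|1_P(x)-1_P(y)|^2\,d\nu(P)$, where $\nu$ is the suitably normalized invariant measure on half-spaces $P$. Integrating \eqref{corr} with $\phi=1_P$ gives $\EE|X_t-X_0|\ge G/2$ at the time $t=\ln(2c)/\lambda$. Now use \eqref{displ}.

(b) Fix $F\in\F$ and let $t\le1$. The constants $C$ below depend only on $F$, $m$, $d$, and $\|\cdot\|_p$ is the $L^p$--norm of a random variable. We have $|F(X_t)-F(X_0)|\le Y+Z$ with
\[
 Y:=|F(X_0+N)-F(X_0)|,\qquad Z:=|F(X_0+N+I)-F(X_0+N)|.
\]
By \eqref{holder}, $\EE Z^2\le2mt$. Since $Y\le C|N|$ and $Z\le C\min(1,|I|)$, we get $\EE[YZ]\le\|Y\|_4\|Z\|_{4/3}\le Ct^{5/4}$. The It\^o isometry gives
\[
 \|\nabla F(X_0)M_t\|_2^2=2\,\EE\int_0^t\tr\big(\nabla F(X_0)D(X_s)\nabla F(X_0)^T\big)ds\le2t\,\E(F)+Ct^{3/2},
\]
where we replaced $\nabla F(X_0)$ by $\nabla F(X_s)$ using \eqref{displ}. The same bound holds for $\nabla F(X_t)\widehat M_t$. Moreover,
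\[
 \|(\nabla F(X_t)-\nabla F(X_0))\widehat M_t\|_2\le C(\EE|X_t-X_0|)^{1/4}\,\|\widehat M_t\|_4\le Ct^{5/8}.
\]
As $Y\le|\nabla F(X_0)N|+C|N|^2$, it follows that $\|Y\|_2\le\sqrt{2t\,\E(F)}+Ct^{5/8}$. With \eqref{corr} we arrive at
\[
 (1-ce^{-\lambda t})\Var F\le t\,(\E(F)+m)+Ct^{9/8}.
\]
If $m>\lim_{c\searrow1}\B_{td}(\lambda,c)$, this holds for every $c>1$. We let $c\searrow1$, divide by $t$, and let $t\to0$. Hence $m\ge\lambda\Var F-\E(F)$.
\end{proof}

\section{Main result}\label{sec3}

For $d\ge3$, time-independent drifts attain the second lower bound exactly, and the first one up to a universal factor.

\begin{theorem}\label{thm:main}
Let $d\ge3$ and $G<\infty$.
\begin{enumerate}[(a)]
\item For all $\lambda>0$ and $c>1$ we have $\B(\lambda,c)\le\Gamma(\lambda)$, and
\[
 \lim_{c\searrow1}\B(\lambda,c)=\lim_{c\searrow1}\B_{td}(\lambda,c)=\Gamma(\lambda).
\]
\item For all $\lambda>0$,
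\[
 \lambda G-2\sqrt{d\lambda}\ \le\ \Gamma(\lambda)\ \le\ (\lambda-\lambda_0)_+\,G .
\]
\item For every fixed $c>1$,
\[
 \frac1{2\ln(2c)}\le\liminf_{\lambda\to\infty}\frac{\B_{td}(\lambda,c)}{\lambda G}\le\limsup_{\lambda\to\infty}\frac{\B(\lambda,c)}{\lambda G}\le\min\Big\{1,\frac2{\ln c}\Big\}.
\]
\end{enumerate}
\end{theorem}

The outer bounds in (c) differ by a factor less than $6$, for all $c$. Together with Proposition \ref{prop:lower}(a), the theorem settles (Q1).

\begin{corollary}\label{cor}
Let $d\ge3$. If $\rho$ has a finite first moment, then every estimate \eqref{decay} with $\lambda>0$, $c>1$ holds for some $b\in\I$. Otherwise none of them holds for any $b\in\I$.
\end{corollary}

\subsection{Drifts that imitate jumps}\label{sec3.1}
A \emph{jump kernel} is a bounded, measurable, compactly supported function $q\ge0$ on $\R^d\times\R^d$ that is \emph{balanced}: $\int q(x,y)\,dy=\int q(y,x)\,dy$ for a.e.\ $x$. It describes a stationary flux of jumps from $x$ to $y$. We set
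\[
 Q\phi(x):=\int(\phi(y)-\phi(x))\,q(x,y)\,dy,\qquad \E_q(u,\phi):=-\int u\,Q\phi\,dx,
\]
and $\cost(q):=\iint|x-y|\,q\,dx\,dy$. The form $\E_q$ is bounded on $\HH$. It vanishes if one argument is constant, and $\E_q(u)=\frac12\iint|u(x)-u(y)|^2q\,dx\,dy$.

For a connected open set $U$, let $d_U(x,y)$ be the infimum of the lengths of paths from $x$ to $y$ in $U$. The next proposition is the core of the proof.

\begin{proposition}\label{prop:tubes}
Let $d\ge3$, let $U\subset\R^d$ be bounded, open and connected, and let $q$ be a jump kernel supported in $U\times U$. Let $\eps>0$, and let finitely many functions $\phi$ be given, each smooth near $\overline U$. Then there is a divergence-free field $j\in C_c^\infty(U;\R^d)$ with
\[
 \int|j|\,dx\le\iint d_U\,q\,dx\,dy+\eps,
\]
such that for each of these $\phi$ there is $w\in C_c^\infty(U)$ with $\|w\|_{L^2}\le\eps$ and
\begin{equation}\label{resid}
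 \big\|\dv(A\nabla w)+j\cdot\nabla(\phi+w)-Q\phi\big\|_{H^{-1}(\R^d)}\le\eps .
\end{equation}
\end{proposition}

\begin{proof}
The constants $C$ may depend on $U$, $A$, $q$ and the functions $\phi$, but not on the parameters $h$, $\ell$, $\theta$ introduced below.

\textbf{Step 1} (Discretization.) Cover the two projections of $\operatorname{supp}q$ by grid cubes $Z_\alpha$ of small side $h$. They lie in a fixed compact subset of $U$. The matrix $q_{\alpha\beta}:=\iint_{Z_\alpha\times Z_\beta}q$ has equal row and column sums for each index, and these are at most $C_0h^d$. It is therefore a non-negative combination of adjacency matrices of directed cycles.

Put $\ell:=h/n$ with an integer $n$, and $\omega:=C_0\ell^d$. Round the coefficient of each cycle down to a multiple of $\omega$. For large $n$ this gives integers $N_{\alpha\beta}\ge0$ with
\[
 \sum_\beta N_{\alpha\beta}=\sum_\beta N_{\beta\alpha}\le n^d,\qquad\sum_{\alpha,\beta}|q_{\alpha\beta}-\omega N_{\alpha\beta}|\le h .
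\]
In each $Z_\alpha$ we select $\sum_\beta N_{\alpha\beta}$ centers of subcubes of side $\ell$. Call all selected points $x_1,\dots,x_N$. There is a permutation $i\mapsto i'$ that sends exactly $N_{\alpha\beta}$ points of $Z_\alpha$ to $Z_\beta$. The points have mutual distances at least $\ell$, we have $N\omega\le C$, and
\begin{equation}\label{empirical}
 \omega\sum_i\delta_{(x_i,x_{i'})}\rightharpoonup q\,dx\,dy\qquad\text{as }h\to0 .
\end{equation}

\textbf{Step 2} (Sinks, sources and arcs.) Fix $\theta\in(0,\frac14)$ and put $r:=\theta\ell$. The balls $B(x_i,2r)$ are disjoint, and they lie in $U$ for small $h$.

Let $\sigma\in C_c^\infty(B_1)$ be a radial probability density, and let $E>0$ be the Newton kernel. Then $g:=E-E*\sigma$ is non-negative and supported in $B_1$. Let $A_i:=A(x_i)$ and $M_i:=\kappa rA_i^{1/2}$, where the constant $\kappa>0$ is so small that $M_iB_1\subset B_{r/2}$. Define
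\[
 \sigma_i(x):=\frac{\sigma(M_i^{-1}(x-x_i))}{\det M_i},\qquad g_i(x):=(\kappa r)^2\,\frac{g(M_i^{-1}(x-x_i))}{\det M_i}.
\]
The \emph{sink} $k_i:=\omega A_i\nabla g_i$ is supported in $B(x_i,r/2)$, and $\dv k_i=\omega(\sigma_i-\delta_{x_i})$.

The function $v_i:=e^{-\omega g_i}$ takes values in $[0,1]$ and equals $1$ outside $B(x_i,r/2)$. It is smooth and vanishes to infinite order at $x_i$. Since $A_i\nabla v_i=-v_ik_i$, we have the exact identities
\begin{equation}\label{cell}
 \dv(A_i\nabla v_i)+k_i\cdot\nabla v_i=-\omega v_i\sigma_i,\qquad
 \int A_i\nabla v_i\cdot\nabla v_i\,dx=\frac\omega2\int v_i^2\sigma_i\,dx\le\frac\omega2 .
\end{equation}

Next let $y_i:=x_i+\frac34re_1$. The \emph{source} is given by Bogovskii's kernel,
\[
 s_i(x):=\omega\,(x-y_i)\int_1^\infty\sigma_i\big(y_i+t(x-y_i)\big)\,t^{d-1}dt .
\]
It is supported in $B(x_i,r)$ and smooth away from $y_i$. It satisfies $|s_i|\le C\omega|x-y_i|^{1-d}$ and $\dv s_i=\omega(\delta_{y_i}-\sigma_i)$. Hence $j_*:=\sum_i(k_i+s_i)$ satisfies
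\[
 \dv j_*=\omega\sum_i(\delta_{y_i}-\delta_{x_i}),\qquad\int|j_*|\,dx\le CN\omega r\le Cr .
\]

Join $x_i$ to $y_{i'}$ by a polygonal arc $\gamma_i\subset U$ of length less than $d_U(x_i,x_{i'})+2r$, with at least one interior vertex. The $2N$ end points are distinct and $d\ge3$. So a generic perturbation of the interior vertices makes the arcs pairwise disjoint. Let $[\gamma_i]$ be the vector measure of integration along $\gamma_i$; its divergence is $\delta_{x_i}-\delta_{y_{i'}}$. The measure
\[
 J:=j_*+\omega\sum_i[\gamma_i]
\]
is then divergence-free. By \eqref{empirical} and the continuity of $d_U$, its total mass is at most $\iint d_Uq+o(1)$ as $h\to0$.

\textbf{Step 3} (The corrector.) Take cut-off functions $\chi_i\in C_c^\infty(B(x_i,2r))$ with $\chi_i=1$ on $B(x_i,r)$ and $|\nabla\chi_i|\le C/r$. With $\Delta_i:=\phi(x_{i'})-\phi(x_i)$ we define
\[
 w_1:=\sum_i\chi_i\,(\phi(x_i)-\phi),\qquad w_2:=\sum_i\Delta_i(1-v_i),\qquad\tilde\phi:=\phi+w_1+w_2 .
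\]
The functions $w_1$, $\nabla w_1$, $w_2$ are bounded by $C$ and supported in a set of measure at most $C\theta^d$. Therefore
\begin{equation}\label{w12}
 \|w_1\|_{H^1}+\|w_2\|_{L^2}\le C\theta^{d/2}.
\end{equation}
On $B(x_i,r)$ we have $\tilde\phi=\phi(x_{i'})-\Delta_iv_i$. So \eqref{cell} yields
\begin{align}\label{split}
 \dv(A\nabla(w_1+w_2))+j_*\cdot\nabla\tilde\phi
 ={}&\omega\sum_i\Delta_iv_i\sigma_i+\dv(A\nabla w_1)\\
 &-\sum_i\Delta_i\Big[\dv\big((A-A_i)\nabla v_i\big)+s_i\cdot\nabla v_i\Big].\notag
\end{align}
Let $h\to0$ with $\theta$ fixed. The supports of the $\nabla v_i$ are disjoint, and $\sum_i\|\nabla v_i\|_{L^2}^2\le C$ by \eqref{cell}. On the support of $\nabla v_i$ we have $|A-A_i|\le Cr$ and $|s_i|\le C\omega r^{1-d}\le C\theta^{1-d}\ell$. Thus the second line of \eqref{split} tends to $0$ in $H^{-1}$.

The first sum in \eqref{split} is bounded pointwise by $C\theta^{-d}$. Moreover,
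\[
 0\le\int(1-v_i)\sigma_i\,dx\le\omega\int g_i\sigma_i\,dx\le C\omega r^{2-d}\le C\theta^{2-d}\ell^2 .
\]
By \eqref{empirical}, this sum therefore converges to $Q\phi$ weakly in $L^2(U)$. Since $U$ is bounded, it converges strongly in $H^{-1}(\R^d)$.

We now fix first $\theta$ and then $h$ so small that three conditions hold: the left side of \eqref{split} is within $\eps/2$ of $Q\phi$ in $H^{-1}$, the bound in \eqref{w12} is at most $\eps/2$, and the mass of $J$ is at most $\iint d_Uq+\eps$.

\textbf{Step 4} (Hiding the arcs.) Choose neighborhoods $\mathcal N_i$ of the arcs $\gamma_i$ with disjoint closures in $U$. The only singularities of $j_*$ in $\overline{\mathcal N_i}$ are $x_i$ and $y_{i'}$. The function $\tilde\phi-\phi(x_{i'})$ vanishes to infinite order at $x_i$. It vanishes identically near $y_{i'}$, because $v_{i'}=1$ there. Hence
\begin{equation}\label{bdd}
 (1+|j_*|)\,\big(|\tilde\phi-\phi(x_{i'})|+|\nabla\tilde\phi|\big)\quad\text{is bounded on }\mathcal N_i .
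\end{equation}
For $d\ge3$ a polygonal arc has zero $H^1$--capacity. So there are $\eta_i\in C_c^\infty(\mathcal N_i)$, equal to $1$ near $\gamma_i$, with arbitrarily small $H^1$--norm. Put
\[
 w_3:=\sum_i\eta_i\,(\phi(x_{i'})-\tilde\phi),\qquad w:=w_1+w_2+w_3 .
\]
By \eqref{bdd}, $\|w_3\|_{H^1}+\|j_*\cdot\nabla w_3\|_{L^2}$ can be made arbitrarily small. We fix the $\eta_i$ such that $\|w\|_{L^2}\le\eps$, and such that \eqref{resid} holds strictly with $j_*$ in place of $j$.

Finally, let $j$ be a mollification of $J$. It is divergence-free, and its $L^1$--norm does not exceed the mass of $J$. As the mollification radius tends to $0$, $j$ converges to $j_*$ uniformly outside any neighborhood of the arcs. Near the arcs, $\nabla(\phi+w)=0$. Hence $j\cdot\nabla(\phi+w)\to j_*\cdot\nabla(\phi+w)$ uniformly, and \eqref{resid} holds for a small radius.
\end{proof}

\subsection{Control of the propagator norm}\label{sec3.2}
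To pass from test functions to operator norms we need compactness, which the symmetric equation may lack. We create it by cheap jumps in the tails of $\rho$.

Let $G<\infty$ and fix $\eps>0$. Put $R_0:=1$ and $\Omega_k:=\{R_k\le|x|<R_{k+1}\}$. The radii $R_k\ge2R_{k-1}$, $k\ge1$, are chosen successively so large that
\[
 \mu(|x|\ge R_k)\le2^{-k}\mu(\Omega_{k-1}),\qquad2\pi\int_{|x|\ge R_k}|x|\,d\mu\le4^{-k}\eps .
\]
For $k\ge1$ we define the symmetric jump kernels
\[
 q_k(x,y):=\frac{2^k\rho(x)\rho(y)}{\mu(\Omega_{k-1})}\big(1_{\Omega_k\times\Omega_{k-1}}+1_{\Omega_{k-1}\times\Omega_k}\big)(x,y)
\]
and the annuli $U_k:=\{R_{k-1}/2<|x|<2R_{k+1}\}$. A radial segment followed by a circular arc shows $d_{U_k}(x,y)\le\pi|x|$ for $|y|\le|x|$. Hence
\begin{equation}\label{tailcost}
 \iint d_{U_k}\,q_k\,dx\,dy\le2^{-k}\eps .
\end{equation}
Let $\T:=\sum_{k\ge1}\E_{q_k}$. Let $\V$ be the Hilbert space of all $u\in\HH\cap H^1_{loc}$ with
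\[
 \|u\|_\V^2:=\|u\|^2+\E(u)+\T(u)<\infty .
\]
It contains the constants and $C_c^\infty$. Integrating $u(x)^2\le2|u(x)-u(y)|^2+2u(y)^2$ over $\Omega_k\times\Omega_{k-1}$ gives
\[
 2^k\int_{\Omega_k}u^2d\mu\le2\,\E_{q_k}(u)+2\int_{\Omega_{k-1}}u^2d\mu .
\]
Thus $\int_{|x|\ge R_k}u^2d\mu\le2^{1-k}\|u\|_\V^2$. By Rellich's theorem, \emph{the embedding $\V\subset\HH$ is compact}. The self-adjoint operator $H\ge0$ of the form $\E+\T$ therefore has compact resolvent.

We call a bounded bilinear form $a$ on $\V$ \emph{regular} if $a(1,\cdot)=a(\cdot,1)=0$, $a(u)\ge0$, and $a(u)+\|u\|^2\ge\kappa\|u\|_\V^2$ for some $\kappa>0$. By Lions' theorem, the problem
\[
 \frac d{dt}\langle u,\phi\rangle+a(u,\phi)=0\quad\forall\phi\in\V,\qquad u(0)=g\in\HH,
\]
has a unique solution in $L^2_{loc}([0,\infty);\V)$. This defines a strongly continuous contraction semigroup $T_a(t)$ on $\HH$, which preserves constants and means.

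\begin{lemma}\label{lem:usc}
Let $a_n$ and $a$ be regular, with a common $\kappa$. Assume that for each $\phi$ in a dense subset of $\V$ there are $\phi_n\in\V$ with $\phi_n\to\phi$ in $\HH$ and $a_n(\cdot,\phi_n)\to a(\cdot,\phi)$ in the norm of $\V^*$. Then, for every $\tau>0$,
\[
 \limsup_{n\to\infty}\|T_{a_n}(\tau)\|_0\le\|T_a(\tau)\|_0 .
\]
\end{lemma}

\begin{proof}
Let $g_n\in\HH_0$ be unit vectors and $u_n(t):=T_{a_n}(t)g_n$. The $u_n$ are bounded in $L^2(0,\tau;\V)$. Any subsequence has a further one along which $g_n\rightharpoonup g$ in $\HH_0$ and $u_n\rightharpoonup u$ in $L^2(0,\tau;\V)$. We pass to the limit in
\[
 \langle u_n(t),\phi_n\rangle=\langle g_n,\phi_n\rangle-\int_0^ta_n(u_n,\phi_n)\,ds .
\]
This shows that $u(t)=T_a(t)g$, and that $u_n(t)\rightharpoonup u(t)$ in $\HH$ for every $t$.

For each $\delta>0$ there is a spectral projection $\Pi$ of $H$, of finite rank, with $\|v\|^2\le\|\Pi v\|^2+\delta\|v\|_\V^2$. Hence $u_n\to u$ strongly in $L^2(0,\tau;\HH)$. Since $\|u_n(t)\|$ is non-increasing,
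\[
 \limsup_n\|u_n(\tau)\|^2\le\frac1s\int_{\tau-s}^\tau\|u(t)\|^2dt\qquad\text{for }0<s<\tau .
\]
As $s\to0$, the right side tends to $\|T_a(\tau)g\|^2\le\|T_a(\tau)\|_0^2$.
\end{proof}

Now we replace all jumps by drifts, one kernel at a time.

\begin{proposition}\label{prop:real}
Let $d\ge3$, let $q$ be a jump kernel, and assume $\|T_{\E+\T+\E_q}(\tau)\|_0<1/c$. Then there is $b\in\I$ with $|b|_1\le\cost(q)+3\eps$ and $\|S_b(\tau)\|_0\le1/c$.
\end{proposition}

\begin{proof}
Put $q_0:=q$, and let $U_0$ be a ball with $\operatorname{supp}q\subset U_0\times U_0$. For a divergence-free $j\in C_c^\infty$, the form $\D_j(u,\phi):=-\int u\,j\cdot\nabla\phi\,dx$ is anti-symmetric and bounded on $\V$. We construct by induction divergence-free fields $j_k\in C_c^\infty(U_k)$ with
\begin{equation}\label{jk}
 \int|j_k|\,dx\le\iint d_{U_k}q_k\,dx\,dy+2^{-k}\eps,
\end{equation}
such that the regular forms
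\[
 a_p:=\E+\sum_{k<p}\D_{j_k}+\sum_{k\ge p}\E_{q_k}
\]
satisfy $\|T_{a_p}(\tau)\|_0<1/c$. For $p=0$ this is the hypothesis.

Let $a_p$ be constructed. By local mollification, $\V$ contains a dense sequence of functions that are smooth near $\overline{U_p}$. Apply Proposition \ref{prop:tubes} to $q_p$, $U_p$ and the first $n$ of these functions, with the tolerance $2^{-p}\eps/n$. We obtain fields $j^n$ and, for each fixed $\phi$ of the sequence and large $n$, correctors $w_n$. Let $\mathcal R_n$ be the corresponding residual in \eqref{resid}.

The forms $a^n:=a_p-\E_{q_p}+\D_{j^n}$ are regular with a common $\kappa$. Indeed, $a^n(u)$ does not depend on $n$, and it differs from $\E(u)+\T(u)$ by a form that is bounded on $\HH$. Moreover,
\[
 a^n(u,\phi+w_n)-a_p(u,\phi)=-\int u\,\mathcal R_n\,dx-\sum_{k<p}\D_{j_k}(w_n,u)+\sum_{k>p}\E_{q_k}(u,w_n).
\]
Both $\mathcal R_n$ and $w_n$ are supported in $U_p$. So only a fixed finite number of terms is non-zero, and the right side is bounded by $C\|u\|_\V(\|\mathcal R_n\|_{H^{-1}}+\|w_n\|_{L^2})$. Lemma \ref{lem:usc} applies, and we take $j_p:=j^n$ with $n$ large. This completes the induction.

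The family $(U_k)$ is locally finite. Hence $b:=\rho^{-1}\sum_kj_k$ is smooth and $\dv(\rho b)=0$. By \eqref{tailcost} and \eqref{jk}, $|b|_1\le\cost(q)+3\eps$.

It remains to identify $S_b$. Let $0\le g\le1$. The semigroup $T_{a_p}$ preserves positivity, because $a_p(u^+,u^-)\le0$ for $u\in\V$. If $p\ge1$ and $R<R_{p-1}/2$, then $T_{a_p}(t)g$ is a non-negative weak solution of \eqref{ueq} in $B_R$. The weak maximum principle, applied for $g$ and for $1-g$, gives
\[
 S_b^R(\tau)g\le T_{a_p}(\tau)g\le1-S_b^R(\tau)(1-g).
\]
By Lemma \ref{lem:wp}, both bounds converge to $S_b(\tau)g$ as $R\to\infty$. So $T_{a_p}(\tau)\to S_b(\tau)$ strongly, and $\|S_b(\tau)\|_0\le1/c$.
\end{proof}

\subsection{Optimization of the jumps}
We first enlarge the class of competitors in \eqref{Gamma}.

\begin{lemma}\label{lem:F}
Let $G<\infty$. If $F:\R^d\to\ell^2$ satisfies \eqref{holder}, has components in $H^1_{loc}$, and $\E(F)<\infty$, then $\lambda\Var F-\E(F)\le\Gamma(\lambda)$.
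\end{lemma}

\begin{proof}
Note that $\Var F\le G$. We keep finitely many components, truncate each at a high level, multiply by a cut-off function $\zeta(\cdot/R)$, and mollify. Since $D$ is bounded, each operation changes $\Var F$ and $\E(F)$ as little as we wish. Only the third one can increase the $\frac12$--H\"older seminorm, and it does so by $O(R^{-1/2})$. Multiplication by a factor close to $1$ gives an element of $\F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
By Proposition \ref{prop:lower}(b) it suffices to show $\B(\lambda,c)\le\Gamma(\lambda)$. Fix $m>\Gamma(\lambda)$ and $\eps>0$, and let $\T$, $H$ be as in \S\ref{sec3.2}. Let $\mathcal Q$ be the convex set of symmetric jump kernels with $\cost(q)\le m$.

\textbf{Step 1} We claim that, for some $q\in\mathcal Q$, the smallest eigenvalue of $\E+\T+\E_q$ on $\HH_0$ exceeds $\lambda$. Assume the contrary.

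Let $\Sigma$ be the set of non-negative self-adjoint operators $P$ on $\HH_0$ with $\tr P=1$ and $\tr(HP)\le\lambda$. It is convex. It is compact in the trace norm, since $H$ has compact resolvent. For $P=\sum_kF_k\otimes F_k\in\Sigma$ and $F:=(F_k)_k$ we put
\[
 \Phi(P,q):=\E(F)+\T(F)+\E_q(F).
\]
This is the trace of $P$ against the operator of $\E+\T+\E_q$. It is affine in each variable and lower semicontinuous in $P$. By our assumption, $\min_P\Phi(P,q)\le\lambda$ for each $q\in\mathcal Q$: take the projection onto a lowest eigenfunction.

Fan's minimax theorem \cite{Fan} states that $\min_P\sup_q\Phi=\sup_q\min_P\Phi$ whenever $\Phi$ is concave in $q$, and convex and lower semicontinuous in $P$ on a compact convex set. So there is a map $F:\R^d\to\ell^2$ with $\Var F=1$ and
\[
 \E(F)+\frac12\iint|F(x)-F(y)|^2q\,dx\,dy\le\lambda\qquad\forall q\in\mathcal Q .
\]
Taking the supremum over $q$ yields
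\[
 \E(F)+ms\le\lambda,\qquad s:=\operatorname*{ess\,sup}_{x,y}\frac{|F(x)-F(y)|^2}{2|x-y|}.
\]
Thus $0<s<\infty$, and $F/\sqrt s$ has a representative that satisfies \eqref{holder}. Lemma \ref{lem:F} gives $\Gamma(\lambda)\ge(\lambda-\E(F))/s\ge m$, a contradiction.

\textbf{Step 2} Take the kernel $q$ from Step 1 and $\tau:=\ln c/\lambda$. The form $\E+\T+\E_q$ is symmetric, so $\|T_{\E+\T+\E_q}(\tau)\|_0<e^{-\lambda\tau}=1/c$. Proposition \ref{prop:real} and \eqref{onetime} give $\B(\lambda,c)\le m+3\eps$. Now let $m\searrow\Gamma(\lambda)$ and $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
Each $F\in\F$ satisfies $\Var F\le G$ and $\E(F)\ge\lambda_0\Var F$. This proves the upper bound.

For $\delta>0$, the function $s\mapsto\sqrt{\delta^2+s}-\delta$ vanishes at $0$ and has a completely monotone derivative. By Schoenberg's embedding theorem \cite{Sch} there is a map $F:\R^d\to\ell^2$ with
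\[
 |F(x)-F(y)|^2=2\Big(\sqrt{\delta^2+|x-y|^2}-\delta\Big)\le\min\Big\{2|x-y|,\ \frac{|x-y|^2}\delta\Big\}.
\]
Then $\Var F\ge G-\delta$ and $\E(F)\le\delta^{-1}\int\tr D\,d\mu\le d/\delta$. Apply Lemma \ref{lem:F} with $\delta=\sqrt{d/\lambda}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(c)]
The lower bound is Proposition \ref{prop:lower}(a), and the upper bound $1$ follows from parts (a) and (b). For the bound $2/\ln c$ we use non-symmetric jumps. They resample the position rarely, but at least once in every $n$ steps. The clock that triggers the resampling is stored in the position, and it forgets its own state after $n$ steps. It is based on the sliding-minimum rule of \cite{SWA}.

Fix $\eta>0$. Choose $n$ so large that $\Lambda:=(1+\eta)n$ satisfies
\begin{equation}\label{poisson}
 e^{-\Lambda}\sum_{k<n}\frac{\Lambda^k}{k!}<\frac1c .
\end{equation}

\textbf{Step 1} Given $\delta>0$, partition $\R^d$ into finitely many sets $Z_i$ of positive measure, with points $z_i$ such that $\sum_i\int_{Z_i}|x-z_i|\,d\mu\le\delta$. Split each $Z_i$ into $M^n$ sets $E_\alpha$ of equal $\mu$--measure $\pi_\alpha$. They are labelled by $\alpha=(i,w)$, with words $w=(w_0,\dots,w_{n-1})\in\{1,\dots,M\}^n$.

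We define a Markov chain on the labels, with transition matrix $(p_{\alpha\beta})$. Draw a uniform letter $w_n$ and replace the word by $(w_1,\dots,w_n)$. If $w_0$ or $w_n$ equals $\min(w_0,\dots,w_n)$, also redraw $i$, independently and with the probabilities $\mu(Z_i)$. Otherwise keep $i$.

The first $n$ steps involve the letters $w_0,\dots,w_{2n-1}$. Each of them is an end letter of one of the $n$ windows $(w_k,\dots,w_{k+n})$. So a smallest letter forces $i$ to be redrawn. After these steps the word is entirely new as well. Hence the law after $n$ steps is exactly $\pi$, from any initial label. In particular, $\pi$ is invariant.

Let $\rho_\alpha:=\rho1_{E_\alpha}/\pi_\alpha$, and define $\mathsf K\phi:=\sum_\beta p_{\alpha\beta}\int\phi\rho_\beta\,dx$ on $E_\alpha$. This is a contraction on $\HH$ of finite rank, and $(\mathsf K^*)^n=0$ on $\HH_0$. In equilibrium, $i$ is redrawn with probability at most $\frac2{n+1}+\frac2M$. So $\bar q(x,y):=\sum_{\alpha,\beta}\pi_\alpha p_{\alpha\beta}\rho_\alpha(x)\rho_\beta(y)$ satisfies
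\[
 \cost(\bar q)\le2\delta+\Big(\frac2{n+1}+\frac2M\Big)(G+2\delta)<\frac{2G}n,
\]
once we fix $M$ large and $\delta$ small.

\textbf{Step 2} Take $\T$ and $H$ from \S\ref{sec3.2} with $\eps=1$. For $q:=\Lambda\bar q/\tau$ we have $\E_q(u,\phi)=\frac\Lambda\tau\langle u,\phi-\mathsf K\phi\rangle$. Hence
\[
 T_{\E+\T+\E_q}(\tau)=e^{-\Lambda}\exp(-\tau H+\Lambda\mathsf K^*).
\]
Expand the exponential into its Dyson series in $\Lambda\mathsf K^*$. The $k$--th term has norm at most $\Lambda^k/k!$. For $k\ge1$ it converges in norm to $(\Lambda\mathsf K^*)^k/k!$ as $\tau\to0$. This holds because $\mathsf K^*$ has finite rank and the self-adjoint operators $e^{-s\tau H}$ tend strongly to the identity. By \eqref{poisson}, $\|T_{\E+\T+\E_q}(\tau)\|_0<1/c$ for all small $\tau$.

Fix such a $\tau$. The function $q$ is not compactly supported, so we replace each $\rho_\alpha$ by its normalized restriction to $B_R$. This gives jump kernels $q^R$ with $q^R\le2q$ for large $R$, and $q^R\to q$ pointwise. By dominated convergence and Lemma \ref{lem:usc} (with $\phi_n=\phi$), the strict bounds on the cost and on the propagator norm persist for large $R$. With $\tau=\ln c/\lambda$, Proposition \ref{prop:real} and \eqref{onetime} give
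\[
 \B(\lambda,c)\le\frac{2(1+\eta)\,G\lambda}{\ln c}+3\qquad\text{for all large }\lambda .
\]
Since $\eta>0$ was arbitrary, the proof is complete.
\end{proof}

\begin{remark}
If $d\ge3$ and $G=\infty$, every pair $(\lambda,c)$ is still achieved by a smooth, non-explosive drift outside $L^1(\mu)$. Indeed, choose a radial diffeomorphism $\Psi$ of $\R^d$ that is $1$--Lipschitz and grows so slowly that $\int|\Psi|\,d\mu<\infty$. In the variable $\Psi(x)$, the equilibrium has a finite first moment, and the diffusion matrix $\nabla\Psi\,D\,\nabla\Psi^T$ has trace at most $d$. Apply Corollary \ref{cor} and transform back.
\end{remark}

\section{Examples and the planar case}\label{sec4}

\subsection{Three examples}
Let $d\ge3$.

For a \emph{Gaussian} with covariance $K$ we have $\frac2{\sqrt\pi}\sqrt{\tr K}\le G\le\sqrt{2\tr K}$. Hence $\B(\lambda,c)\le\lambda\sqrt{2\tr K}$ for all $\lambda>0$ and $c>1$. So the barrier $\lambda_{opt}$ in Theorem \ref{thm:AS} is due to the linearity of the drift. Nonlinear drifts also avoid the factor $(c^2-1)^{-1}$ in the size bound.

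For a \emph{multi-well density} $\rho\propto e^{-V/\nu}$, with $V$ growing at least linearly, the gap $\lambda_0$ may be exponentially small in $1/\nu$. But $G$ stays bounded as $\nu\to0$. So the mean speed needed for a given rate is bounded independently of the barrier heights.

The \emph{heavy-tailed density} $\rho\propto(1+|x|^2)^{-s/2}$, $s>d$, has $\lambda_0=0$. An admissible drift can create exponential decay if and only if $s>d+1$, and then at any rate.

\subsection{The planar case}
In two dimensions curves have positive capacity, and tubes cannot pass each other. This changes the answer to (Q2). We write $\nabla^\perp:=(-\partial_2,\partial_1)$.

\begin{theorem}\label{thm:2d}
Let $d=2$.
\begin{enumerate}[(a)]
\item If $\rho(x)\le C|x|^{-3-2\alpha}$ for some $\alpha>0$, then $\B(\lambda,c)<\infty$ for all $\lambda>0$ and $c>1$.
\item For every $\rho$ and every $\lambda>\lambda_0$ we have $\lim_{c\searrow1}\B(\lambda,c)=\infty$.
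\end{enumerate}
\end{theorem}

Part (a) fails for $\alpha=0$, by Proposition \ref{prop:lower}(a). Part (b) shows that the unbounded growth of the drift as $c\searrow1$, observed for linear planar examples in \cite[\S4.1]{AS}, cannot be avoided by nonlinear drifts when $D>0$ is fixed.

\begin{proof}[Proof of Theorem \ref{thm:2d}(a)]
By \eqref{onetime} it suffices to make $\|S_b(\tau)\|_0$ arbitrarily small for a given $\tau>0$. We flush the tails with a dipole flow and stir the center with two fine shear flows. All constants may depend on $\tau$.

\textbf{Step 1} Let $W$ and $\psi_0$ be smooth functions on $\R^2$ that are given, in polar coordinates and for $r\ge1$, by $W=r^{-\alpha}\cos\vartheta$ and $\psi_0=C_0r^{-1-\alpha}\sin\vartheta$. Then $\nabla\psi_0\in L^1$, and for $r\ge1$,
\[
 \nabla^\perp\psi_0\cdot\nabla W=C_0\,r^{-3-2\alpha}(\alpha+\sin^2\vartheta).
\]
For suitable $C_0$, $C_1$ we thus have $\nabla^\perp\psi_0\cdot\nabla W\ge(1-C_11_{B_1})\rho$ on $\R^2$. Fix $R>1$ with $4C_1\mu(B_R^c)\le\mu(B_R)^2$, and $\chi\in C_c^\infty$ with $\chi=1$ on $B_R$. For $K,M\ge1$ we define $b_n\in\I$ by
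\[
 \rho b_n:=\nabla^\perp(M\psi_0+\psi_n),\qquad\psi_n:=\chi\,\big(K^2\sin(nx_1)+K\sin(n^2x_2)\big).
\]
Let $u_n(t):=S_{b_n}(t)g_n$, with arbitrary unit vectors $g_n\in\HH_0$. The Dirichlet approximations $u$ of $u_n$ satisfy
\[
 \frac d{dt}\int Wu^2d\mu=-2\,\E(u,Wu)+M\!\int u^2\,\nabla^\perp\psi_0\cdot\nabla W\,dx-2\!\int\psi_nu\,\nabla^\perp u\cdot\nabla W\,dx .
\]
Here $W$, $\nabla W$, $D$ are bounded, and $|\psi_n|\le C_K\rho$. We integrate in time, use the energy estimate, and pass to the limit in the approximation:
\[
 \int_0^\tau\Big(\|u_n\|^2-C_1\int_{B_1}u_n^2\,d\mu\Big)dt\le\frac{C_K}M ,
\]
with $C_K$ independent of $M$ and $n$. Let $\bar u_n(t)$ be the $\mu$--average of $u_n(t)$ over $B_R$. Since $u_n(t)\in\HH_0$, we have $\bar u_n^2\le\mu(B_R^c)\mu(B_R)^{-2}\|u_n\|^2$. By the choice of $R$ and the monotonicity of $\|u_n(t)\|$,
\begin{equation}\label{2dtail}
 \frac\tau2\|u_n(\tau)\|^2\le\frac{C_K}M+2C_1\int_0^\tau\!\!\int_{B_R}|u_n-\bar u_n|^2d\mu\,dt .
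\end{equation}

\textbf{Step 2} Let $n\to\infty$ with $K$, $M$ fixed. From now on $C$ is independent of $K$, $M$, $n$. On $\mathcal O:=(0,\tau)\times B_R$ we have $\|\nabla u_n\|_{L^2(\mathcal O)}\le C$ and
\[
 \rho\,\partial_tu_n=\dv(A\nabla u_n+\psi_n\nabla^\perp u_n)-M\nabla^\perp\psi_0\cdot\nabla u_n .
\]
By the Aubin-Lions lemma, any subsequence has a further one with $u_n\to u$ strongly and $\nabla u_n\rightharpoonup\nabla u$ weakly in $L^2(\mathcal O)$. We test the equation with $\varphi\xi_n$, where $\varphi\in C_c^\infty(\mathcal O)$, $\xi_n(x)\to0$ uniformly, and $|\nabla\xi_n|\le1$. This gives
\begin{equation}\label{osc}
 \limsup_n\Big|\int_{\mathcal O}\varphi\,\psi_n\nabla^\perp u_n\cdot\nabla\xi_n\Big|\le C\|\varphi\|_{L^2}.
\end{equation}

First take $\xi_n=-\cos(nx_1)/n$. An integration by parts in $x_2$ shows that $\int\varphi\sin^2(nx_1)\,\partial_2u_n\to\frac12\int\varphi\,\partial_2u$. So \eqref{osc} yields $K^2\|\partial_2u\|_{L^2}\le C(1+K)$.

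Next take $\xi_n=-\cos(n^2x_2)/n^2$. The mixed term in \eqref{osc} is $K^2\int\varphi\,\partial_1u_n\,\partial_2\zeta_n$, where $\zeta_n:=\sin(nx_1)\xi_n$. It tends to $0$, because
\[
 \int\varphi\,\partial_1u_n\,\partial_2\zeta_n=\int\varphi\,\partial_2u_n\,\partial_1\zeta_n-\int\zeta_n\nabla^\perp u_n\cdot\nabla\varphi
\]
and $|\zeta_n|+|\partial_1\zeta_n|\le2/n$. The other term tends to $\frac K2\int\varphi\,\partial_1u$. So $K\|\partial_1u\|_{L^2}\le C$.

Altogether, $\|\nabla u\|_{L^2(\mathcal O)}\le C/K$. The Poincar\'e inequality on $B_R$ and \eqref{2dtail} give
\[
 \limsup_n\frac\tau2\|S_{b_n}(\tau)\|_0^2\le\frac{C_K}M+\frac C{K^2}.
\]
We choose first $K$, then $M$, and then $n$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2d}(b)]
We use a concentration-compactness argument. Assume that $b_n\in\I$ satisfy $|b_n|_1\le m$ and \eqref{decay} with constants $c_n\to1$. We have to show $\lambda\le\lambda_0$. Write $\rho b_n=\nabla^\perp\psi_n$. Along a subsequence, $|\nabla\psi_n|\,dx$ converges vaguely to a finite measure $\nu$.

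Fix $\phi_0\in C_c^\infty$ and $\eta\in(0,1)$. Below, $C$ is independent of $\eta$ and $n$, while $C_\eta$ is independent of $n$. Only finitely many atoms of $\nu$ have mass at least $\eta$. We make $\phi_0$ constant near each of them, as with $w_1$ in \S\ref{sec3.1}. This gives $\phi\in C_c^\infty$, supported in a fixed ball, with $\|\phi-\phi_0\|_{H^1}\le\eta$ and $|\nabla\phi|\le C$.

The compact set $Z:=\operatorname{supp}\nabla\phi$ contains none of these atoms. So there is $h>0$ with $\nu(\overline{B(z,2h)})<\eta$ for all $z\in Z$. Cover $Z$ by finitely many balls $B(z,h)$, $z\in Z$, whose doubles have bounded overlap. Let $\psi_n^h$ be the mollification of $\psi_n$ at radius $h$. The planar Sobolev-Poincar\'e inequality gives, for large $n$,
\[
 \int_Z|\psi_n-\psi_n^h|^2dx\le C\sum_z\Big(\int_{B(z,2h)}|\nabla\psi_n|\,dx\Big)^2\le C\eta .
\]
Also $|\nabla\psi_n^h|\le Ch^{-2}$. Let $a(u,v):=\E(u,v)-\int u\,\nabla^\perp\psi_n\cdot\nabla v\,dx$. We split $\psi_n=\psi_n^h+(\psi_n-\psi_n^h)$ and integrate by parts in the second term, and also in $\E$. For all $e\in H^1$ with compact support this gives
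\[
 |a(e,\phi)|+|a(\phi,e)|\le C_\eta\|e\|+C\sqrt{\eta\,\E(e)} .
\]

Now let $e(t):=S_{b_n}^R(t)\phi-\phi$, with $R$ large. From $\frac12\frac d{dt}\|e\|^2+\E(e)=-a(\phi,e)$ we deduce
\[
 \sup_{s\le t}\|e(s)\|^2+\int_0^t\E(e)\,ds\le C\eta t+C_\eta t^2 .
\]
Therefore, for $t\le1$,
\[
 -\langle e(t),\phi\rangle=t\,\E(\phi)+\int_0^ta(e,\phi)\,ds\le t\,\E(\phi)+C\eta t+C_\eta t^{3/2}.
\]
In the limit $R\to\infty$, the left side is at least $(1-c_ne^{-\lambda t})\Var\phi$. We let $n\to\infty$, divide by $t$, and let $t\to0$. This gives $\lambda\Var\phi\le\E(\phi)+C\eta$. Finally, $\eta\to0$ yields $\lambda\Var\phi_0\le\E(\phi_0)$, and hence $\lambda\le\lambda_0$.
\end{proof}

\section{Conclusion}\label{sec5}

For $d\ge3$, a smooth positive equilibrium can be approached exponentially fast with a drift of finite mean speed exactly when its first moment is finite. In that case every rate $\lambda$ and every multiplicative constant $c>1$ are possible. The least mean speed tends to $\Gamma(\lambda)$ as $c\searrow1$, with or without time dependence, and $\Gamma(\lambda)$ differs from $\lambda G$ by at most $2\sqrt{d\lambda}$. For fixed $c$ and large $\lambda$ it is of order $\lambda G/\ln(2c)$, with universal constants. In the plane, time-independent drifts must grow without bound as $c\searrow1$ whenever $\lambda>\lambda_0$.

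Some questions remain open. We did not find the exact asymptotic constant for fixed $c$. Our planar existence result needs a pointwise tail bound, and our constructions need $D>0$, although $D$ may be arbitrarily small. Finally, the nearly optimal drifts are very large on thin tubes and are built from global knowledge of $\rho$. They identify the limit of acceleration, but they are not a sampling algorithm. The corresponding problem for stronger norms of $b$, such as that of $L^2(\mu)$, inherits our lower bounds but requires a different construction.

\appendix
\section{Proof of Lemma \ref{lem:wp}}

\begin{proof}
On $B_R$, equation \eqref{ueq} is uniformly parabolic with smooth coefficients. By the maximum principle, $S_b^R(t)1\le1$, and $S_b^R(t)g$ is non-negative and increasing in $R$ for $g\ge0$. Since $\dv(\rho b)=0$,
\[
 \|S_b^R(t)g\|^2+2\int_0^t\E(S_b^R(s)g)\,ds\le\|g\|^2 .
\]
Monotone convergence gives the strong limit $S_b(t)$. The energy bound and the weak form of \eqref{ueq} pass to the limit.

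Let $u:=S_b(\cdot)1$, so that $0\le u\le1$. Let $\zeta_k:=\zeta(\cdot/k)$ be standard cut-off functions, and $m:=\sup_t|b_t|_1$. Testing \eqref{ueq} with $\zeta_k$ gives
\[
 |\langle u(t)-1,\zeta_k\rangle|\le\sqrt{t\,\E(\zeta_k)}+tm\|\nabla\zeta_k\|_\infty\longrightarrow0\qquad\text{as }k\to\infty .
\]
Hence $S_b(t)1=1$.

For $g\ge0$, the function $\rho S_b^R(t)g$ is the density at time $t$ of the diffusion with generator $L+b\cdot\nabla$, started from $g\mu$ and killed on leaving $B_R$. So $S_b(t)1=1$ means that $X$ does not explode and has the law $\mu$ at all times. The formula for $\EE[g(X_0)\phi(X_t)]$ follows, and $\phi=1$ shows that $S_b(t)$ preserves means.

The same facts hold for the drift $-b_{t-s}$, $0\le s\le t$. By integration by parts, the transition operators of the two killed diffusions, over corresponding time intervals, are adjoint in $\HH$. Letting $R\to\infty$ identifies the finite-dimensional distributions of the reversed process.
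\end{proof}

\end{document}
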